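\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Strat}{Strat}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\textit{#1}}\par\nopagebreak}

\begin{document}

\title[Mori hyperbolicity without subadjunction]{Mori hyperbolicity for log canonical pairs without subadjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsl{Svaldi proved that a projective log canonical pair whose open strata receive no non-constant map from the affine line has nef log canonical divisor.
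We give a short proof of this theorem and of the corresponding refinement of the Cone Theorem.
We construct a dlt modification on which the preimage of a prescribed union of lc centers is a divisor, and this reduces the problem to a single stratum of a dlt pair.
The proof uses neither subadjunction, nor the canonical bundle formula, nor quasi-log schemes.}
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Mori, it has been known that the canonical divisor of a smooth projective variety can fail to be nef only in the presence of rational curves.
For a variety with a boundary, the natural counterpart of a rational curve is an image of the affine line that avoids the boundary.
Negativity may also be concentrated on the boundary itself, so one has to look for such curves on every stratum.

For a log canonical pair $(X,\Delta)$, the \emph{strata} are $X$ and the lc centers.
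The \emph{open stratum} $W^\circ$ of a stratum $W$ is the complement in $W$ of the strata strictly contained in it.
In particular, $X^\circ=X\setminus\Nklt(X,\Delta)$.
The pair is \emph{Mori hyperbolic} if every morphism from $\A^1$ to an open stratum is constant.
The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Svaldi, {\cite[Thm.~1.1]{Sva19}}]\label{main.thm}
Let $(X,\Delta)$ be a projective log canonical pair, where $\Delta$ is an $\R$-divisor.
If $(X,\Delta)$ is Mori hyperbolic, then $K_X+\Delta$ is nef.

In particular, if $D=\sum_{j\in J}D_j$ is a reduced simple normal crossing divisor on a smooth projective variety $X$, and every morphism from $\A^1$ to $X\setminus D$ or to one of the sets $\bigcap_{i\in I}D_i\setminus\bigcup_{j\notin I}D_j$, $\emptyset\neq I\subset J$, is constant, then $K_X+D$ is nef.
\end{theorem}

The same argument locates the curves that appear in the Cone Theorem.

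\begin{theorem}[Svaldi, {\cite[Thm.~1.2]{Sva19}}]\label{cone.thm}
Let $(X,\Delta)$ be a projective log canonical pair. Then
\[
\NE(X)=\NE(X)_{K_X+\Delta\geq 0}+\sum_i\R_{\geq 0}[C_i]
\]
for countably many $(K_X+\Delta)$-negative rational curves $C_i$, each of which is the closure of the image of a morphism from $\A^1$ to an open stratum.
\end{theorem}

Lu and Zhang, \cite{LZ17}, proved these results for simple normal crossing pairs, and for dlt pairs under a Cartier assumption on the boundary.
McQuillan and Pacienza, \cite{MP12}, obtained the simple normal crossing case by a different method.
The difficulty in the log canonical case is that ordinary adjunction is not available on an lc center $W$.

Svaldi overcomes it by building a substitute for adjunction.
He uses Kawamata's subadjunction on minimal centers.
On the other centers he combines Koll\'ar's theory of sources and springs, \cite[Ch.~4]{Kol13}, with the canonical bundle formula for lc-trivial fibrations, \cite{Amb05,FG14}.
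This approximates $(K_X+\Delta)|_W$, on a finite cover of $W$, by log canonical divisors of pairs that need not be log canonical, and those pairs then have to be studied in turn.
Fujino, \cite{Fuj22,Fuj21}, gave new proofs and extended the theorems to quasi-log schemes, a generality that we do not pursue; see also \cite{FH21}.
His proofs again go through a subadjunction formula, which rests on variations of mixed Hodge structure.
Both approaches also use the Minimal Model Program (MMP) of \cite{BCHM10}.

We show that no adjunction to $W$ is needed, provided that the dlt modification is well chosen.

\begin{theorem}[= Theorem~\ref{dlt.thm}]\label{dlt.intro.thm}
Let $(X,\Delta)$ be a projective log canonical pair and let $N\subset X$ be a union of lc centers.
There is a dlt modification $\pi\colon(Y,\Delta_Y)\to(X,\Delta)$ such that $\pi^{-1}(N)$ is a union of components of $\lfloor\Delta_Y\rfloor$.
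\end{theorem}

With this statement in hand, the proof of Theorem~\ref{main.thm} never leaves the class of log canonical pairs.
Its only inputs, including those of Theorem~\ref{dlt.intro.thm}, are the MMP of \cite{BCHM10} and the dlt modifications it provides, adjunction on dlt pairs, the Cone Theorem for klt pairs, and Kawamata--Viehweg vanishing.

\subsection*{Sketch of the proof}
As in \cite{Sva19}, we take a minimal stratum $W$ on which $K_X+\Delta$ is not nef, and a minimal stratum $S$ of a dlt modification among those that map onto $W$.
A vanishing argument produces an affine line in $S^\circ$.
On an arbitrary dlt modification, nothing in this argument keeps the image of the line away from $N=W\setminus W^\circ$.
On the modification of Theorem~\ref{dlt.intro.thm}, the whole of $S^\circ$ maps into $W^\circ$, and the proof is complete.

To prove Theorem~\ref{dlt.intro.thm}, we start from a sum $E$ of boundary components with $\pi(E)=N$ and run an MMP for $-E$ over $X$.
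Such an MMP can only delete points from the excess $\pi^{-1}(N)\setminus E$, and finitely many steps suffice to delete an entire irreducible component.
So the excess can be removed without knowing that the MMP terminates.

Several of these ideas have earlier sources.
The case $N=\Nklt(X,\Delta)$ of Theorem~\ref{dlt.intro.thm} is contained in \cite[Thm.~3.4]{Sva19}, from which we borrow the plan of running an MMP between two dlt modifications.
In that case the MMP is klt, and it terminates by \cite{BCHM10}.
Replacing termination by a count of irreducible components is close to an argument that Birkar applies to a single fibre in his proof of the connectedness principle, \cite[\S 3]{Bir20}; see also \cite{Das26}.
The existence of the affine line in $S^\circ$ is a variant of \cite[Prop.~5.2]{Sva19}, which goes back to \cite[\S 4]{LZ17}, cf.\ also \cite[Prop.~7.1]{Fuj22}.
We prove it directly from the vanishing that underlies the Shokurov--Koll\'ar connectedness theorem.

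Section~\ref{prelim.sect} states the standard results that we use.
Theorem~\ref{dlt.intro.thm} is proved in Section~\ref{dlt.sect}, and the affine line is constructed in Section~\ref{mh.sect}.
Section~\ref{proof.sect} contains the proofs of Theorems~\ref{main.thm} and~\ref{cone.thm}.

\subsection*{Notation and Conventions}
All varieties are projective over $\C$, except in the local example of Remark~\ref{example.rmk}.
Curves are irreducible and reduced, and boundaries have real coefficients.
We follow \cite{KM98} for the notions of klt, dlt and log canonical (lc) pair, but $a(v;X,\Delta)$ denotes the \emph{log} discrepancy of a divisorial valuation $v$.
A reduced divisor is identified with its support.
We write $\sim_{\R,X}$ for $\R$-linear equivalence up to the pullback of an $\R$-Cartier divisor on $X$.

\section{Pairs and the Minimal Model Program}\label{prelim.sect}

\subsection{Strata and adjunction}
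Let $(X,\Delta)$ be an lc pair.
An \emph{lc place} is a divisorial valuation $v$ with $a(v;X,\Delta)=0$, and an \emph{lc center} is the center on $X$ of an lc place.
There are finitely many lc centers, as one sees on a log resolution.
For a stratum $W$, we denote by $\Strat(W)$ the union of the strata strictly contained in $W$, so that $W^\circ=W\setminus\Strat(W)$.

\begin{theorem}[Adjunction, {\cite[Prop.~3.9.2]{Fuj07}, \cite[Thms.~4.16, 4.19]{Kol13}}]\label{adj.thm}
Let $(Y,\Delta_Y)$ be a $\Q$-factorial dlt pair, let $D_i$ be the components of $\lfloor\Delta_Y\rfloor$, and let $S$ be a stratum.
Then $S$ is normal, and there is a dlt pair $(S,\Delta_S)$ with
\[
(K_Y+\Delta_Y)|_S\sim_\R K_S+\Delta_S,
\qquad
\lfloor\Delta_S\rfloor=\Strat(S)=\sum_{D_i\not\supset S}D_i|_S .
\]
In particular, $\lfloor\Delta_S\rfloor$ is $\Q$-Cartier.
\end{theorem}

The last sum is reduced because its components are lc centers, and a dlt pair is simple normal crossing at the generic point of each lc center.

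\subsection{Extremal rays and vanishing}

\begin{theorem}[Cone Theorem]\label{std.cone.thm}
Let $(X,\Delta)$ be an lc pair and let $X\to Z$ be a morphism.
The cone $\NE(X/Z)$ is the sum of its $(K_X+\Delta)$-non-negative part and of its $(K_X+\Delta)$-negative extremal rays, of which there are countably many.
Each such ray $R$ is spanned by a rational curve, and there is a contraction $X\to T$ over $Z$ that contracts exactly the curves with class in $R$.
\end{theorem}

See \cite[Thm.~1.1]{Fuj11} for this formulation.
For Theorem~\ref{main.thm} we only need the classical klt case, \cite{KMM87,Kaw91}.

\begin{theorem}[Kawamata--Viehweg, {\cite[1-2-5, 1-2-6]{KMM87}}]\label{kv.thm}
Let $(S,\Gamma)$ be a klt pair, let $\mu\colon S\to T$ be a morphism, and let $P$ be a $\Q$-Cartier integral Weil divisor such that $P-(K_S+\Gamma)$ is $\mu$-ample.
Then $R^i\mu_*\OO_S(P)=0$ for $i>0$.
\end{theorem}

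The case of real coefficients follows from the rational one by perturbing $\Gamma$.

\subsection{The MMP with scaling}

\begin{theorem}[{\cite{BCHM10}}]\label{mmp.thm}
Let $(Y,B)$ be a $\Q$-factorial dlt pair, let $Y\to X$ be a birational morphism to a normal variety, and let $A$ be an ample $\Q$-divisor on $Y$.
There is a finite sequence $\phi\colon Y\dashrightarrow Y'$ of flips and divisorial contractions over $X$ with the following properties, where $B'=\phi_*B$ and $A'=\phi_*A$:
\begin{enumerate}
\item[(i)] $(Y',B')$ is $\Q$-factorial and dlt;
\item[(ii)] $a(v;Y,B)\leq a(v;Y',B')$ for every divisorial valuation $v$, and if equality holds, then $\phi^{-1}$ is an isomorphism near the generic point of the center of $v$ on $Y'$;
\item[(iii)] $K_{Y'}+B'+A'$ is semiample over $X$, and on a common resolution $p\colon V\to Y$, $q\colon V\to Y'$ we have
\[
p^*(K_Y+B+A)=q^*(K_{Y'}+B'+A')+P,
\]
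where $P$ is effective and $q$-exceptional.
\end{enumerate}
\end{theorem}

We recall how this is read off from \cite{BCHM10}.
Write $B+A\sim_\R\Theta$ with $(Y,\Theta)$ klt, and run the $(K_Y+\Theta)$-MMP over $X$ with scaling of a large multiple of $A$.
Since $Y\to X$ is birational, every divisor is big over $X$.
So the MMP ends with a model satisfying (iii), by \cite[Cors.~1.4.2, 3.9.2]{BCHM10}.
Each ray that it contracts is negative for the transform of $K_Y+B+A$ and trivial for that of $K_Y+B+tA$, for some $t>1$.
The ray is therefore negative for the transform of $K_Y+B$.
Thus (i) and (ii) are the usual properties of the steps of a $(K_Y+B)$-MMP, \cite[3.36--3.38, 3.44]{KM98}.

\section{Dlt modifications}\label{dlt.sect}

\begin{definition}
A dlt modification of an lc pair $(X,\Delta)$ is a birational morphism $\pi\colon Y\to X$ from a $\Q$-factorial dlt pair $(Y,\Delta_Y)$ such that $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$ and every $\pi$-exceptional prime divisor has coefficient $1$ in $\Delta_Y$.
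\end{definition}

The two pairs have the same log discrepancies.
Hence the strata of $(X,\Delta)$ are exactly the images of the strata of $(Y,\Delta_Y)$.
The following is a standard consequence of \cite{BCHM10}, due to Hacon.

\begin{theorem}[{\cite[Cor.~3.6]{Bir12}, \cite[Lemma~4.5]{BZ16}}]\label{hacon.thm}
Every lc pair has a dlt modification.
It can be chosen so that finitely many prescribed lc places are divisors on it.
\end{theorem}

For the second assertion, one starts the usual construction from a log resolution on which the given places appear: it contracts only divisors of positive log discrepancy.

We now come to the main point of the paper.

\begin{theorem}\label{dlt.thm}
Let $(X,\Delta)$ be an lc pair and let $N\subset X$ be a union of lc centers.
There is a dlt modification $\pi\colon(Y,\Delta_Y)\to(X,\Delta)$ such that $\pi^{-1}(N)$ is a union of components of $\lfloor\Delta_Y\rfloor$.
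\end{theorem}

\begin{proof}
By a \emph{model} we mean a birational morphism $\pi\colon Y\to X$, together with divisors $B$ and $E$ on $Y$, such that
\begin{itemize}
\item[a)] $(Y,B)$ is $\Q$-factorial and dlt;
\item[b)] $E$ is reduced and $\pi(E)=N$;
\item[c)] $K_Y+B+E=\pi^*(K_X+\Delta)$, and every $\pi$-exceptional prime divisor has coefficient $1$ in $B+E$.
\end{itemize}
Models exist.
Indeed, for each irreducible component of $N$ choose an lc place with that center, realize these places as divisors on a dlt modification $(Y,\Delta_Y)$, let $E$ be their sum, and put $B=\Delta_Y-E$.

Fix a model for which the locally closed set
\[
G=\pi^{-1}(N)\setminus E
\]
has the smallest number of irreducible components.
We claim that $G$ is empty.
In Steps 1--3 we assume that it is not, and we reach a contradiction.

\step{Step 1. Choosing a component of $G$ and an ample divisor.}

Among the scheme-theoretic points of $\pi(G)$, choose a point $x$ whose closure has maximal dimension.
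The fibre $Y_x$ is connected, since $X$ is normal.
It meets $E$, since $x\in N=\pi(E)$, and it is not contained in $E$.
Hence some irreducible component $F$ of $Y_x$ meets $E$ without being contained in it.

The generic point $\eta$ of $F$ is also the generic point of a component of $G$.
In fact, if $\xi\in G$ specializes to $\eta$, then $\pi(\xi)$ specializes to $x$.
So $\pi(\xi)=x$ by the choice of $x$, and then $\xi=\eta$ because $F$ is a component of $Y_x$.

Now $F$, with its reduced structure, is a projective variety over the residue field of $x$, and $E|_F$ is a non-zero effective $\Q$-Cartier divisor.
Thus $d=\dim F\geq 1$, and $E\cdot A^{d-1}\cdot F>0$ for an ample divisor $A$ on $Y$.
After replacing $A$ by a small positive rational multiple, we have
\begin{equation}\label{neg.eq}
(A-E)\cdot A^{d-1}\cdot F<0.
\end{equation}

\step{Step 2. The MMP can only shrink $G$.}

Let $\phi\colon Y\dashrightarrow Y'$ be given by Theorem~\ref{mmp.thm} for $(Y,B)$ and $A$.
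Let $\pi'\colon Y'\to X$ be the induced morphism, and put $E'=\phi_*E$.
Then $(Y',B',E')$ satisfies a).
It satisfies c) as well, because $\phi^{-1}$ contracts no divisor.
By c), every divisorial valuation $v$ satisfies
\[
a(v;Y,B)=a(v;X,\Delta)+v(E),\qquad a(v;Y',B')=a(v;X,\Delta)+v(E').
\]
So the inequality in Theorem~\ref{mmp.thm}(ii) reads
\begin{equation}\label{mono.eq}
v(E)\leq v(E').
\end{equation}

We apply this twice.
First, if $v$ is given by a component of $E$, then $v(E')>0$, so the center of $v$ on $Y'$ lies in $E'$.
Hence $N\subset\pi'(E')$.
The opposite inclusion is clear, so $(Y',B',E')$ is a model.

Second, let $y$ be a closed point of $U=Y'\setminus E'$, and let $v$ be a divisorial valuation with center $y$.
Then $v(E')=0$, so $v(E)=0$ and equality holds in \eqref{mono.eq}.
Thus $\phi^{-1}$ is an isomorphism near $y$, and $\phi^{-1}(y)\notin E$.
In other words, $\phi^{-1}$ identifies $U$ with an open subset of $Y\setminus E$, and under this identification
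\[
\pi'^{-1}(N)\setminus E'=G\cap U.
\]
By the choice of our model, $G\cap U$ has at least as many irreducible components as $G$.
Therefore $U$ contains the generic point of every component of $G$.
In particular, $\eta\in U$.

\step{Step 3. The contradiction.}

By c), we have $K_Y+B+A\sim_{\R,X}A-E$, and likewise on $Y'$.
So $A'-E'$ is semiample over $X$, and there is an effective $\R$-divisor $M'\sim_{\R,X}A'-E'$ whose support does not contain $\eta$.
In the notation of Theorem~\ref{mmp.thm}(iii), put
\[
M=p_*(q^*M'+P).
\]
Then $M$ is effective, $M\sim_{\R,X}A-E$, and $M$ agrees with $M'$ on $U$.
So the support of $M$ does not contain $F$.
Since $Y$ is $\Q$-factorial and $F$ lies in a fibre of $\pi$, we obtain
\[
(A-E)\cdot A^{d-1}\cdot F=M\cdot A^{d-1}\cdot F\geq 0.
\]
This contradicts \eqref{neg.eq} and proves the claim.

\step{Step 4. Restoring the dlt condition.}

We now have $\pi^{-1}(N)=E$.
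Let $\rho\colon(\widetilde Y,\Delta_{\widetilde Y})\to(Y,B+E)$ be any dlt modification of the lc pair $(Y,B+E)$.
By c), $\pi\circ\rho$ is a dlt modification of $(X,\Delta)$.
Since $E$ is $\Q$-Cartier, $(\pi\circ\rho)^{-1}(N)$ is the support of the divisor $\rho^*E$.
Each of its components is either $\rho$-exceptional or the strict transform of a component of $E$, so it has coefficient $1$ in $\Delta_{\widetilde Y}$.
\end{proof}

\begin{remark}\label{example.rmk}
The set $G$ can be non-empty on a dlt modification.
Let $Y$ be the total space of $\OO_{\mathbb{P}^1}(-1)^{\oplus 2}$, and let $\pi\colon Y\to X$ contract the zero section $C$.
Let $E$ be a fibre of the bundle, and let $B=\frac12(B_1+B_2)$, where $B_1,B_2$ are the two summands.
Then $(K_Y+B+E)\cdot C=0$, and $\pi$ is a dlt modification of a pair whose only lc center is $N=\pi(E)$.
Here $\pi^{-1}(N)=E\cup C$, and the flop of $C$ removes $G=C\setminus E$.
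\end{remark}

\begin{remark}
For rational $\Delta$, Theorem~\ref{dlt.thm} can also be deduced from \cite[Thm.~1.1]{Bir12} or \cite[Thm.~1.6]{HX13}, which give a model on which $-E$ is nef over $X$.
A result of that kind is used in \cite[Thm.~1.6]{FH21} to control the preimage of the non-lc locus.
Those theorems contain the existence of lc flips and go well beyond \cite{BCHM10}.
Steps 1--3 allow us to do without them.
\end{remark}

\section{Affine lines on dlt pairs}\label{mh.sect}

From here on we work over a base $Z$.
This is needed only for Theorem~\ref{cone.thm}; for Theorem~\ref{main.thm}, the reader may take $Z$ to be a point.

\begin{proposition}\label{line.prop}
Let $(S,\Delta_S)$ be a dlt pair such that $D=\lfloor\Delta_S\rfloor$ is $\Q$-Cartier, and let $S\to Z$ be a morphism.
Assume that $K_S+\Delta_S$ is not nef over $Z$, but that its restriction to $D$ is.
Then there are a $(K_S+\Delta_S)$-negative curve $C$ in a fibre of $S\to Z$ and a non-constant morphism $\A^1\to C\setminus D$.
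\end{proposition}

\begin{proof}
Let $R$ be a $(K_S+\Delta_S)$-negative extremal ray of $\NE(S/Z)$.
For $0<\epsilon\leq 1$ the pair $(S,\Delta_S-\epsilon D)$ is klt, and $R$ is negative for it when $\epsilon$ is small.
By Theorem~\ref{std.cone.thm}, $R$ is spanned by a rational curve $C$ and has a contraction $\mu\colon S\to T$ over $Z$.
By assumption, $\mu$ contracts no curve contained in $D$.

If $C\cap D=\emptyset$, we restrict the normalization $\mathbb{P}^1\to C$ to $\A^1$ and we are done.
Otherwise $D\cdot C>0$, so every curve contracted by $\mu$ meets $D$.
It follows that the fibres of $\mu$ have dimension at most $1$.
Indeed, a surface in a fibre would meet $D$, and since $D$ is $\Q$-Cartier the intersection would contain a curve.
Therefore $R^2\mu_*$ vanishes on coherent sheaves, and $R^1\mu_*$ preserves surjections between them.

The divisor $-D-(K_S+\Delta_S-D)=-(K_S+\Delta_S)$ is $\mu$-ample, so Theorem~\ref{kv.thm} gives $R^1\mu_*\OO_S(-D)=0$.
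The ideal sheaf $\mathcal{I}\subset\OO_C$ of the finite scheme $C\cap D$ is a quotient of $\OO_S(-D)$.
Hence $R^1\mu_*\mathcal{I}=0$, that is, $H^1(C,\mathcal{I})=0$.
From the sequence
\[
0\to\mathcal{I}\to\OO_C\to\OO_{C\cap D}\to 0
\]
we conclude that $H^1(C,\OO_C)=0$ and that $\C=H^0(C,\OO_C)\to H^0(\OO_{C\cap D})$ is surjective.
So $C\cong\mathbb{P}^1$ and $C\cap D$ is a single point.
Thus $C\setminus D\cong\A^1$.
\end{proof}

\section{Proofs of Theorems \ref{main.thm} and \ref{cone.thm}}\label{proof.sect}

Both theorems follow from the next statement.

\begin{theorem}\label{rel.thm}
Let $(X,\Delta)$ be an lc pair and let $X\to Z$ be a morphism such that $K_X+\Delta$ is not nef over $Z$.
Then there is a non-constant morphism from $\A^1$ to an open stratum of $(X,\Delta)$, the closure of whose image is a $(K_X+\Delta)$-negative curve in a fibre of $X\to Z$.
\end{theorem}

\begin{proof}
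Let $W$ be minimal among the strata on which $K_X+\Delta$ is not nef over $Z$, and put $N=\Strat(W)$.
Then $(K_X+\Delta)|_N$ is nef over $Z$.
Let $\pi\colon(Y,\Delta_Y)\to(X,\Delta)$ be the dlt modification given by Theorem~\ref{dlt.thm} for $N$.
Let $S$ be minimal among the strata of $(Y,\Delta_Y)$ with $\pi(S)=W$.
By Theorem~\ref{adj.thm}, there is a dlt pair $(S,\Delta_S)$ such that
\[
K_S+\Delta_S\sim_\R(\pi|_S)^*(K_X+\Delta)
\]
and $D=\lfloor\Delta_S\rfloor=\Strat(S)$ is $\Q$-Cartier.
We claim that
\begin{equation}\label{bdry.eq}
D=S\cap\pi^{-1}(N).
\end{equation}
By the minimality of $S$, a stratum strictly contained in $S$ maps onto a stratum strictly contained in $W$.
So $\pi(D)\subset N$.
Conversely, $\pi^{-1}(N)$ is a union of components of $\lfloor\Delta_Y\rfloor$, and none of them contains $S$, since $W\not\subset N$.
By Theorem~\ref{adj.thm}, their intersections with $S$ lie in $D$.
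This proves \eqref{bdry.eq}.

Every curve in $W$ is the image of a curve in $S$, so $K_S+\Delta_S$ is not nef over $Z$.
Its restriction to $D$ is nef over $Z$, since $\pi(D)\subset N$.
Proposition~\ref{line.prop} now gives a $(K_S+\Delta_S)$-negative curve $C$ in a fibre of $S\to Z$ and a non-constant morphism $f\colon\A^1\to C\setminus D$.
As $(K_X+\Delta)\cdot\pi_*C<0$, the image $\pi(C)$ is a $(K_X+\Delta)$-negative curve in a fibre of $X\to Z$, and $\pi\circ f$ is non-constant.
By \eqref{bdry.eq}, $\pi\circ f$ takes values in $W\setminus N=W^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
The first assertion is Theorem~\ref{rel.thm} with $Z$ a point.
In the simple normal crossing case, $(X,D)$ is log canonical, and its open strata are $X\setminus D$ and the connected components of the sets $\bigcap_{i\in I}D_i\setminus\bigcup_{j\notin I}D_j$.
So the second assertion is a special case of the first.
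\end{proof}

\begin{proof}[Proof of Theorem \ref{cone.thm}]
By Theorem~\ref{std.cone.thm}, it is enough to find a curve of the required kind in each $(K_X+\Delta)$-negative extremal ray $R$ of $\NE(X)$.
Apply Theorem~\ref{rel.thm} to the contraction $X\to Z$ of $R$.
The resulting curve lies in a fibre of the contraction, so it spans $R$.
\end{proof}

\end{document}
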